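# Braid matrices of non-Abelian anyons from local density-profile measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that static density profiles determine braid matrices of non-Abelian anyons in a quantum Hall fluid. Rotating a regular polygon of $p$ anyons by $2\pi/p$, in the presence of any number of other anyons, produces the unitary $\exp(2\pi i\hat\kappa_p/p)$, where the matrix $\hat\kappa_p$ is a second moment of the depletion created by the fused cluster. We prove this for fermions with finite-range interactions, assuming a spectral gap and locally indistinguishable ground states. Screening is derived, and the error decays faster than any power of the anyon separation. The profiles of two and three fused anyons give a witness of non-commuting exchanges. For anyons with two fusion channels, such as Moore-Read and Read-Rezayi quasiholes, the profiles of fused clusters fix the entire representation of the braid group up to a change of basis. We also obtain the correction required by Landau-level mixing.

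*Introduction.—* In two dimensions, exchanging identical quasiparticles can produce an arbitrary phase [1], or even a unitary matrix acting on a degenerate set of states. Quasiparticles of the second kind, non-Abelian anyons, are predicted in the Moore-Read (MR) and Read-Rezayi (RR) quantum Hall states [2,3], and their braid matrices are the gates of a topological quantum computer [4]. Their defining property is that different exchanges do not commute.

Static probes of statistics avoid the difficulties of interferometry. Building on Ref. [5], Macaluso, Comparin, Mazza and Carusotto [6] wrote the braiding phase of two quasiholes in the lowest Landau level (LLL) in terms of the depletions created by one quasihole and by two overlapping ones:

$$\frac{\varphi_{\rm br}}{2\pi}=\frac{1}{2l_B^2}\int d^2r\,r^2\,[d_2(\mathbf r)-2d_1(\mathbf r)]. \tag{1}$$

This was later recast as a spin-statistics relation [7–9], derived in Ref. [8] under the hypotheses of screening and a unique ground state, and applied to RR quasiholes [10]. A half-turn version gives the exchange phase of a single state on the sphere [11]. These density formulas yield phases, and they rest on rotating the whole sample. Braid matrices have instead been obtained from wave-function overlaps or plasma arguments [11,12].

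We promote equation (1) to a matrix identity that holds for each elementary exchange among any number of anyons. We then show that, for two-channel anyons, static profiles determine all braid matrices. The proofs use quasi-adiabatic continuation [13,14], together with the locality of Berry curvature and the truncated symmetry generators familiar from work on the Hall conductance [15,16]. They are given in full in the Supplementary Material.

*Pinned anyons in a gapped fluid.—* We set $\hbar=l_B=1$ and consider spinless fermions on the infinite plane, restricted to any finite number of Landau levels, with

$$H=H_0+\sum_{\mu=1}^{N_a}v_{\eta_\mu}. \tag{2}$$

Here $H_0$ contains the kinetic energy and finite-range few-body interactions, and is invariant under magnetic translations and rotations. The identical pins $v_\eta$ have finite range and are rotationally symmetric about $\eta$.

A configuration is *dilute* if all distances between pins are at least $\ell$. We write $X\simeq Y$ if $\|X-Y\|\le C_k\ell^{-k}$ for every $k$. All paths and polygons are fixed shapes dilated by $\ell$. The constants may depend on these shapes and on the parameters of the model, but not on $\ell$.

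A *cluster* consists of $p$ pins at the vertices of a regular polygon of radius $R$, with no other pin in the concentric disk of radius $R+3\ell$. Different clusters have disjoint disks. To *fuse* a cluster we shrink its radius to $sR$, with $s$ going from 1 to 0. The pins may be reshaped on the way, provided they stay identical and rotationally symmetric.

We make two assumptions.

**(A) Gap.** A multiplet of $m$ levels, with projector $P$ depending continuously on the pins, stays at distance at least $\gamma>0$ from the rest of the spectrum. This holds for all dilute configurations and during the fusion of the clusters considered, in every orientation. Neither $m$ nor $\gamma$ depends on $\ell$.

**(B) Local indistinguishability.** In dilute configurations, $PHP\simeq EP$, and $PAP\simeq\langle A\rangle P$ for few-body observables $A$ supported in a disk of radius $\ell/4$. Here $\langle A\rangle=\operatorname{tr}(PA)/m$.

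Assumption (B) expresses topological protection. It is not imposed during fusion, where different channels may acquire different energies and profiles.

*Rigid rotations of anyon clusters.—* Let $\hat n$ be the density and $\hat{\boldsymbol\pi}$ the kinetic-momentum density. The assumptions imply that a dilute configuration has a uniform bulk density $n_{\rm b}$. Each pin carries the same rotationally symmetric depletions $d_1=n_{\rm b}-\langle\hat n\rangle$ and $\mathbf g_1=-\langle\hat{\boldsymbol\pi}\rangle$, and we set $Q=\int d_1$.

In the fused configuration, with projector $P_0$, the depletions are $m\times m$ matrices: $\hat d_p=P_0(n_{\rm b}-\hat n)P_0$ and $\hat{\mathbf g}_p=-P_0\hat{\boldsymbol\pi}P_0$. Measuring $\mathbf r$ from the center of each profile, we define

$$\hat\kappa_p=\int d^2r\left\{\frac{r^2}{2}\,[\hat d_p-p\,d_1]+\mathbf r\times[\hat{\mathbf g}_p-p\,\mathbf g_1]\right\}. \tag{3}$$

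The integral runs over $r<R+2\ell$, and the integrand decays faster than any power of $r$. In the LLL the current term cancels:

$$\hat\kappa_p\simeq\frac12\int d^2r\,r^2\,[\hat d_p-p\,d_1]. \tag{4}$$

**Theorem 1.** *Rotate clusters of sizes $p_1,p_2,\dots$ counterclockwise by the angles $2\pi/p_k$, keeping the other pins fixed. Under (A) and (B), the Wilczek-Zee holonomy* [17] *is*

$$\mathcal U\simeq e^{-iQ\mathcal S}\;U\exp\Big(2\pi i\sum_k\frac{\hat\kappa^{(k)}_{p_k}}{p_k}\Big)U^\dagger . \tag{5}$$

*Here $\mathcal S=\sum_k\pi R_k^2$, the matrices $\hat\kappa^{(k)}_{p_k}$ are evaluated with all these clusters fused, and the unitary $U$ maps the fused multiplet onto the dilute one.*

The prefactor is the Aharonov-Bohm phase. For one pair and $m=1$, squaring equation (5) gives back equation (1).

The proof builds a basis at each rotation angle by unfusing the same fused states. This basis returns to itself at the end of the rotation. The basis-change matrix $\mathcal B$, which was regarded in Ref. [6] as hard to measure, is therefore the identity. The Berry connection reduces to the change of a *local* angular momentum upon fusion.

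*Braid matrices from the density depletions.—* For a closed path of unordered pins, let $\mathcal S=\frac12\sum_\mu\int\eta_\mu\times d\eta_\mu$ and $\Phi=e^{iQ\mathcal S}\,\mathcal U$. We start from collinear pins with spacing $4\ell$, and let $\sigma_j$ exchange pins $j$ and $j+1$.

**Theorem 2.** *Under (A) and (B), for paths that keep the pins at least $2\ell$ apart, $\Phi$ depends only on the braid, up to $\simeq$. Its generators are*

$$\Phi(\sigma_j)\simeq U_j\,e^{i\pi\hat\kappa_2^{(j)}}\,U_j^\dagger , \tag{6}$$

*where $\hat\kappa_2^{(j)}$ is measured with pins $j$ and $j+1$ fused. Moreover, for $N_a\ge3$,*

$$\big\|[\Phi(\sigma_1),\Phi(\sigma_2)]\big\|\ge\frac wm-O(\ell^{-\infty}),\qquad w=\Big|\operatorname{tr}e^{2\pi i\hat\kappa_2}-\operatorname{tr}e^{2\pi i\hat\kappa_3/3}\Big| . \tag{7}$$

The number $w$ involves only the profiles of a fused pair and of a fused triple. A nonzero limiting value certifies non-commuting exchanges, with no assumption on the anyon model.

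*Anyons with two fusion channels.—* Equation (6) gives the eigenvalues of each exchange, but not the relative orientation of the eigenvectors. With two channels, the braid relations supply this information.

**Theorem 3.** *Assume in addition that each eigenvalue of $\hat\kappa_2$ is $\simeq\kappa_a$ or $\simeq\kappa_b$, where $\Delta=\kappa_b-\kappa_a$ is fixed and is not an even integer.*

*(i) For every braid $\beta$,*

$$\operatorname{tr}\Phi(\beta)\simeq\sum_{\lambda}c_\lambda(\beta)\,\operatorname{tr}\exp\Big(2\pi i\sum_k\frac{\hat\kappa^{(k)}_{\lambda_k}}{\lambda_k}\Big). \tag{8}$$

*The sum runs over the partitions $\lambda$ of $N_a$ into cluster sizes, with $\hat\kappa_1=0$. The coefficients depend only on $\lambda$, $\beta$, $\kappa_a$ and $\kappa_b$. Any limit of $\Phi$ as $\ell\to\infty$ is a unitary representation, which the traces on the right determine up to a change of basis.*

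*(ii) In such a limit, $\Phi(\sigma_1)$ and $\Phi(\sigma_2)$ split into one-dimensional blocks, on which they agree, and $m_2$ two-dimensional blocks. On the latter, $\Phi(\sigma_1)=\operatorname{diag}(e^{i\pi\kappa_a},e^{i\pi\kappa_b})$ and $\Phi(\sigma_2)=F\,\Phi(\sigma_1)F$, with*

$$F=\frac1{\mathsf d}\begin{pmatrix}1&\sqrt{\mathsf d^2-1}\\ \sqrt{\mathsf d^2-1}&-1\end{pmatrix},\qquad \mathsf d=2\Big|\sin\frac{\pi\Delta}{2}\Big| . \tag{9}$$

*Furthermore $w=m_2(\mathsf d^2-1)$, so the two exchanges commute if and only if $w=0$.*

The algebra behind this theorem is the known theory of Hecke representations [18,19]. What is new is that its input consists of static profiles. When one channel is Abelian, $\mathsf d$ is the quantum dimension. In the LLL, $\Delta=\frac12\int d^2r\,r^2(d_{2,b}-d_{2,a})$ is obtained from the two fused profiles alone. It enters modulo 2, whereas a full braiding phase only fixes it modulo 1.

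If the same $\Delta$ occurs with $m_2>0$ for arbitrarily large $N_a$, a theorem of Wenzl [20] forces it to be quantized:

$$\Delta\equiv1\pm2/h\pmod 2,\qquad h\in\{4,5,\dots,\infty\}. \tag{10}$$

Published trial-state values illustrate these formulas. For MR quasiholes, Ref. [6] gives $\Delta=1/2$, so that $h=4$ and $\mathsf d=\sqrt2$. For the RR state at filling $3/5$, Ref. [10] lists the spins $J_{\sigma_1}=1/5$, $J_{\sigma_2}=2/5$ and $J_{\psi_1}=-1/5$, defined from the excess density. Thus $\kappa_c=2J_{\sigma_1}-J_c$ equals $0$ or $3/5$. This gives $h=5$ and $\mathsf d=(1+\sqrt5)/2$, and equation (9) is the Fibonacci $F$-matrix.

*Landau-level mixing.—* Beyond the LLL, the current term in equation (3) cannot be dropped. Consider free fermions filling one Landau level, with Gaussian pins $v_*e^{-r^2/2\xi^2}$. The holes are fermions, and equation (3) gives $\kappa_2=1$. To first order in the mixing, equation (1) gives instead

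$$1+8t^2(1-t)\,\frac{v_*}{\hbar\omega_c},\qquad t=\frac{\xi^2}{\xi^2+l_B^2}, \tag{11}$$

where $\omega_c$ is the cyclotron frequency. For $t=2/3$ and $v_*=0.1\,\hbar\omega_c$, the first-order error is about $0.12$.

The current measurement can be replaced by density measurements at neighboring fields. Take a finite droplet of bosons or fermions in a symmetric trap, with no Landau-level projection. Let two pins at $\pm s\eta$ create the potential $V_s$, and let $n_s$ be the density of a level that stays non-degenerate for $0\le s\le1$. The Berry phase of the half turn, including its Aharonov-Bohm part, is exactly

$$\frac{\varphi_{\rm ex}}{\pi}=\int d^2r\,\frac{r^2}{2l_B^2}\,(n_{s=1}-n_{s=0})-\frac{2B}{\hbar\omega_c}\frac{\partial}{\partial B}\int_0^1ds\int d^2r\;n_s\,\partial_sV_s . \tag{12}$$

The last integral is the work needed to separate the anyons.

*Experimental procedure.—* The matrix $\hat\kappa_p$ commutes with $P_0HP_0$ up to $\simeq$. When the channels have distinct energies, its eigenvalues are therefore moments of the mean profiles of stationary states. Matrix elements are needed only inside a degenerate level.

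One measures the profile of an isolated anyon, and the profiles of a fused pair and a fused triple in each state of the multiplet. Equation (7) then tests for non-Abelian statistics, and equation (9) gives the matrices in the two-channel case. No exchange is performed. Since pins split the channels in energy [11], the higher channels must be prepared as excited states, and (A) requires them to remain isolated levels.

*Conclusions and Outlook.—* We have shown that the depletion of a fused cluster generates the holonomy of its rotation, and that for two-channel anyons these depletions determine the whole braid representation.

The theorems are conditional on (A) and (B), which we have not established for any fractional quantum Hall Hamiltonian. Local rotational symmetry is essential, in line with the shape effects studied in Refs. [9,21]. Apart from equation (12), the proofs cover fermions with finite-range forces in finitely many Landau levels. Bosons and unscreened Coulomb forces would need different locality estimates. With more than two channels, Theorems 1 and 2 still apply, but we do not claim that the spectra of the $\hat\kappa_p$ fix the representation.

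# Supplementary Material

## I. METHODS

### A. Local operators

Take the symmetric-gauge orbitals in the retained Landau levels whose guiding-center index lies below a fixed bound. A *mode at* $\mathbf x$ is the creation or annihilation operator of a normalized combination of these orbitals, magnetically translated by $\mathbf x$. The anticommutator of modes at $\mathbf x$ and $\mathbf y$ is a number of modulus at most $Ce^{-|\mathbf x-\mathbf y|^2/8}$.

An operator $A$ is *supported in* $X$ if it is a sum or integral of number-conserving products of boundedly many modes at points of $X$. Its *weight* $|A|$ is the total modulus of the coefficients. A *local term at* $\mathbf x$ is supported within a fixed distance $r_0$ of $\mathbf x$. All these bounds are independent of $\ell$, and we enlarge them when we take a derivative or a commutator. Assumption (B) is understood uniformly for $|A|\le1$.

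We take $H_0=\int d^2x\,h_{\mathbf x}$, where $h_{\mathbf x}$, like $v_{\mathbf x}$, is the translate of a rotationally invariant Hermitian local term. The projected field and its covariant derivatives are multiples of modes. Hence $\hat n(\mathbf x)$ and $\hat{\boldsymbol\pi}(\mathbf x)$ are local terms. The class of Hamiltonians includes the Landau-level energies, bounded finite-range potentials, any finite set of pseudopotentials and the three-body MR interaction. During fusion, the reshaped pins are continuously differentiable in $s$ and have bounded weight. Their $s$-derivatives have weight polynomial in $\ell$.

### B. Lieb-Robinson bound

Let $\tau_t(A)=e^{iHt}Ae^{-iHt}$. If the supports of $A$ and $A'$ are at distance $\delta$, then

$$\|[\tau_t(A),A']\|\le C|A||A'|\,e^{c|t|-\delta}. \tag{S1}$$

Bounds of this type appear in Refs. [22,23]. We include the short proof for our class.

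First restrict $H$ to a bounded region. Let $a_t(\mathbf x,\mathbf y)$ be the supremum of $\|\{\tau_t(b_{\mathbf x}),b_{\mathbf y}\}\|$ over modes at $\mathbf x$ and $\mathbf y$. The commutator of $b_{\mathbf x}$ with a term of $H$ at $\mathbf z$ is a combination of odd products of modes near $\mathbf z$, with total coefficient at most $Ce^{-|\mathbf x-\mathbf z|^2/16}$. The Heisenberg equation and the graded Leibniz rule give

$$a_t(\mathbf x,\mathbf y)\le a_0(\mathbf x,\mathbf y)+C\int_0^{t}du\int\nu(d\mathbf z)\,e^{-|\mathbf x-\mathbf z|^2/16}\sup_{|\mathbf z'-\mathbf z|\le r_0}a_u(\mathbf z',\mathbf y)$$

for $t\geq0$, where $\nu$ is the area measure plus a unit mass at each pin. Negative times are treated in the same way.

By the triangle inequality, the finite quantity $\bar a_t=\sup_{\mathbf x,\mathbf y}e^{\min(|\mathbf x-\mathbf y|,\Lambda)}a_t(\mathbf x,\mathbf y)$ obeys $\bar a_t\le C+c\int_0^t\bar a_u\,du$, uniformly in $\Lambda$ and in the region. Grönwall's inequality and $\Lambda\to\infty$ give $a_t\le Ce^{c|t|-|\mathbf x-\mathbf y|}$. Expanding $[\tau_t(A),A']$ by the Leibniz rule proves equation (S1).

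By Duhamel's formula, this bound also makes the dynamics converge in norm as the region grows. We work in any Hilbert space in which $H_0$ generates the limiting dynamics, such as that of the infinite fluid in a fixed charge sector. The pins are bounded perturbations.

### C. Quasi-adiabatic generator

There is a real, odd, bounded function $f(t)$, decaying faster than any power, such that $\int f(t)e^{iEt}dt=i/E$ for $|E|\ge\gamma$ [14]. Define $\mathcal I(A)=\int f(t)\tau_t(A)\,dt$. Taking matrix elements between $P$ and $1-P$, we find

$$\partial P=i[\mathcal I(\partial H),P],\qquad[\mathcal I(i[A,H]),P]=[A,P], \tag{S2}$$

for any variation $\partial$ of the pins. These identities do not require a degenerate multiplet.

Split the time integral at $|t|=\delta/2c$, and use equation (S1) for short times and the decay of $f$ for long times. This gives

$$\int dt\,(1+|t|)\,|f(t)|\max_{|u|\le|t|}\|[\tau_u(A),A']\|\le C_k|A||A'|\,\delta^{-k}. \tag{S3}$$

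The same splitting gives this bound for $\|[\mathcal I(A),\mathcal I(A')]\|$. We call a quantity *negligible* if it is $O(\delta^{-k})$ for all $k$. Factors polynomial in $\delta$ do not affect this property.

### D. Local generators of rigid motions

A rigid motion acts as $\partial A=-i[G,A]$, with $G=\int d^2x\,G_{\mathbf x}$. For rotations about the origin and translations along the two axes,

$$G_{\mathbf x}=\tfrac12x^2\hat n+\mathbf x\times\hat{\boldsymbol\pi},\qquad G_{\mathbf x}=-x_2\hat n+\hat\pi_1,\qquad G_{\mathbf x}=x_1\hat n+\hat\pi_2 .$$

We also allow $G_{\mathbf x}=\hat n$ and $G_{\mathbf x}=0$, for which nothing moves. The origin can be placed anywhere.

**Lemma 1.** *Let the pins in $|\mathbf x|\le R$ move rigidly with generator $G$, where $R=O(\delta)$, and let there be no pin in $R<|\mathbf x|<R+3\delta$. The outer pins may vary arbitrarily, at a rate of polynomial weight. Let $G^c$ be the integral of $G_{\mathbf x}$ over $|\mathbf x|<R+2\delta$.*

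*(i) If $A$ has polynomial weight and is supported in $|\mathbf x|\le R+\delta+r_0$, then $[G-G^c,A]$ is negligible.*

*(ii) Up to a negligible remainder,*

$$W=\partial H+i[G^c,H] \tag{S4}$$

*is the variation of the outer pins plus an operator of polynomial weight supported in $R+\delta/2\le|\mathbf x|\le R+5\delta/2$. The latter is a sum of pieces, each supported in a disk of radius $\delta/4$.*

*Proof.* Part (i) follows from the Gaussian decay of anticommutators, since $|G_{\mathbf x}|=O(1+x^2)$.

For part (ii), split $H$ into the inner pins, the terms $h_{\mathbf x}$ with $|\mathbf x|<R+\delta$, and the rest. In the first two parts we may replace $G^c$ by $G$. The commutator with the inner pins then cancels their contribution to $\partial H$. The commutator with $\int_{|\mathbf x|<R+\delta}h_{\mathbf x}$ vanishes for rotations and for the particle number. For translations it is an integral of local terms over the boundary circle.

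In the rest, the commutator with the outer pins is negligible, and so is the total contribution of $[G_{\mathbf y},h_{\mathbf x}]$ with $|\mathbf x-\mathbf y|>\delta/4$. The remaining pairs have $|\mathbf x|>R+\delta$, $|\mathbf y|<R+2\delta$ and $|\mathbf x-\mathbf y|\le\delta/4$. They have the stated supports for large $\delta$. ∎

## II. SCREENING FROM THE GAP

**Lemma 2.** *In the setting of Lemma 1, assume (A). Let $A$ be a Hermitian local term at a point of the inner disk, moving with the same rigid motion. Then the eigenvalues of $PAP$ change at a negligible rate.*

*Proof.* Equations (S2) and (S4) give

$$\partial P=i[M,P],\qquad M=\mathcal I(W)-G^c. \tag{S5}$$

By Lemma 1 and equation (S3), $\partial A-i[M,A]$ is negligible. Hence so is $\partial(PAP)-i[M,PAP]$. The commutator generates a unitary conjugation, which preserves eigenvalues. ∎

We apply this lemma in three ways.

*Away from the pins.* Let $\mathbf x$ be at distance $r$ from the nearest pin, and take an empty disk around it with $\delta=r/4$. Translations show that the eigenvalues of $P\hat n(\mathbf x)P$ and $P\hat\pi_i(\mathbf x)P$ vary with $\mathbf x$ at a rate $O(r^{-\infty})$. A rotation by $\pi$ shows that $\langle\hat{\boldsymbol\pi}(\mathbf x)\rangle=O(r^{-\infty})$. In a dilute configuration, the points at distance at least $\ell/4$ from all pins form a connected set. There $\langle\hat n\rangle\simeq n_{\rm b}$ is constant and $\langle\hat{\boldsymbol\pi}\rangle\simeq0$, throughout any region of size $O(\ell)$.

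*Near a pin.* Take a disk around one pin, with $R=\ell/4$ and $\delta=\ell/5$. The profiles in this disk are rotationally symmetric, follow the pin, and are unaffected by the motion of the other pins. Dilute paths connect all the configurations we use and can permute the pins, so the profiles are the same for every pin. Together with (B), this gives

$$P\hat n(\mathbf x)P\simeq\Big[n_{\rm b}-\sum_\mu d_1(\mathbf x-\eta_\mu)\Big]P,\qquad P\hat{\boldsymbol\pi}(\mathbf x)P\simeq-\sum_\mu\mathbf g_1(\mathbf x-\eta_\mu)\,P . \tag{S6}$$

Here $d_1$ and $\mathbf g_1$ are set to zero beyond $\ell/4$. Rotational symmetry gives $\int\mathbf r\,d_1\simeq0$ and $\int\mathbf g_1\simeq0$.

*Around a fused cluster.* At radius $R+2\ell$ from the center of a cluster, Lemma 2 with $G=0$ shows that the eigenvalues of $P\hat nP$ and $P\hat\pi_iP$ are unchanged by fusion. Thus $\hat d_p\simeq0$ and $\hat{\mathbf g}_p\simeq0$ there. Integrating the bound $O(r^{-\infty})$ inward gives $\|\hat d_p(\mathbf r)\|+\|\hat{\mathbf g}_p(\mathbf r)\|\le C_kr^{-k}$. The same argument applies to $d_1$ and $\mathbf g_1$.

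## III. RIGID ROTATIONS OF THE CLUSTERS

Let $H(s,\theta)$ be the Hamiltonian in which cluster $k$ has radius $sR_k$ and is rotated by $\theta/p_k$. Then $H(s,2\pi)=H(s,0)$, and $H(0,\theta)$ does not depend on $\theta$. Define

$$\partial_sU=iKU,\qquad K=\mathcal I(\partial_sH),\qquad U(0,\theta)=1 .$$

By equation (S2), $P(s,\theta)=UP_0U^\dagger$. Moreover, $U(s,2\pi)=U(s,0)$ exactly.

Let $L_k$ be the rotation generator about the center of cluster $k$, truncated at radius $R_k+2\ell$. Set $G^c=\sum_kL_k/p_k$, and introduce the derivation

$$\mathcal DX=\partial_\theta X+i[G^c,X].$$

Apply Lemma 1 to each cluster with $\delta=\ell$. Up to a negligible remainder, $W=\mathcal DH$ is supported at distance of order $\ell$ from the support of $A=\partial_sH$. Since $A$ rotates rigidly with the clusters, we also have $\mathcal DA\simeq0$. Duhamel's formula gives

$$\mathcal DK=\int dt\,f(t)\Big\{\tau_t(\mathcal DA)+i\int_0^tdu\;\tau_u\big([W,\tau_{t-u}(A)]\big)\Big\}\simeq0, \tag{S7}$$

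by equation (S3).

The derivation $\mathcal D$ commutes with $\partial_s$. Therefore $\partial_s\mathcal DU=iK\,\mathcal DU+i(\mathcal DK)U$, with $\mathcal DU=0$ at $s=0$. It follows that $\|\mathcal DU\|\le\int_0^1ds\,\|\mathcal DK\|$, that is,

$$\partial_\theta U\simeq-i[G^c,U]. \tag{S8}$$

From now on $s=1$. Applying $U$ to a fixed basis of $P_0$ gives a basis of the dilute multiplet that is periodic in $\theta$. Its Berry connection is

$$\mathcal A=iP_0U^\dagger\partial_\theta U\,P_0\simeq U^\dagger PG^cP\,U-P_0G^cP_0 . \tag{S9}$$

To evaluate it, define

$$J_1=\int\big(\tfrac12r^2d_1+\mathbf r\times\mathbf g_1\big),\qquad\hat J_p=\int\big(\tfrac12r^2\hat d_p+\mathbf r\times\hat{\mathbf g}_p\big),$$

so that $\hat\kappa_p=\hat J_p-pJ_1$. Let $L_{{\rm b},k}$ be the integral of $n_{\rm b}x^2/2$ over the disk of $L_k$. Equation (S6) and the definition of the fused depletions give

$$PL_kP\simeq\big[L_{{\rm b},k}-p_k\big(J_1+\tfrac12QR_k^2\big)\big]P,\qquad P_0L_kP_0=L_{{\rm b},k}P_0-\hat J^{(k)}_{p_k}.$$

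Hence

$$\mathcal A\simeq\sum_k\Big(\frac{\hat\kappa^{(k)}_{p_k}}{p_k}-\frac{QR_k^2}{2}\Big),$$

which does not depend on $\theta$. The holonomy in this basis is the ordered exponential of $i\int_0^{2\pi}\mathcal A\,d\theta$. This proves Theorem 1, with $U=U(1,0)$.

*Reduction to the LLL.* Repeat the argument with $\mathcal DX=i[N^c,X]$, where $N^c$ is the particle number truncated to the disk of one cluster. It gives $[N^c,U]\simeq0$, and so $\int\hat d_p\simeq pQP_0$. In the LLL, $\hat{\boldsymbol\pi}=\frac12\hat{\mathbf z}\times\nabla\hat n$. Integration by parts then gives $\int\mathbf r\times\hat{\mathbf g}_p\simeq-pQP_0$ and $\int\mathbf r\times\mathbf g_1\simeq-Q$. These terms cancel in equation (3), which proves equation (4).

*Stationarity.* At $s=0$, set $W_k=i[L_k,H]$. The matrix $P_0W_kP_0=i[P_0L_kP_0,P_0HP_0]$ is traceless. By Lemma 1, $W_k$ is supported far from the clusters, up to a negligible remainder. Thus $[W_k,K]\simeq0$ along the fusion path, and $P_0W_kP_0\simeq U^\dagger PW_kPU$. By (B), this is $\simeq$ a multiple of $P_0$, which must vanish because of the trace. Therefore $[\hat\kappa^{(k)}_{p_k},P_0HP_0]\simeq0$.

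## IV. AHARONOV-BOHM CURVATURE AND BRAID RELATIONS

The Berry curvature is $\Omega_{ij}=P[\partial_iP,\partial_jP]P$. For any bounded $X$ and $Y$,

$$P\big[\,i[X,P],\,i[Y,P]\,\big]P=P[X,Y]P-[PXP,PYP]. \tag{S10}$$

Let $K_i=\mathcal I(\partial_iH)$. In a dilute configuration, $P\,\partial_iH\,P$ is $\simeq$ a scalar by (B). Since $f$ is odd, $PK_iP\simeq0$. If $i$ and $j$ refer to different pins, we also have $[K_i,K_j]\simeq0$, and so $\Omega_{ij}\simeq0$.

Now let $i=1,2$ be the two coordinates of a single pin. Use equation (S5) for $\partial_2P$, with a disk centered at the pin, $R=\ell/4$ and $\delta=\ell/5$. The contribution of $\mathcal I(W)$ to $\Omega_{12}$ is negligible by equations (S3) and (S10). What remains is

$$\Omega_{12}\simeq-iP\big[\partial_1P,[G^c,P]\big]P=-iP\,\partial_1(PG^cP)\,P,$$

where $G^c$ is held fixed.

Displace the pin by $y$ along the first axis. Equation (S6) gives $Z(y)=PG^cP+QyP\simeq0$ for $|y|\le1$. The second derivative of $P$ is bounded, by equation (S2) and Duhamel's formula, so $\|Z''\|$ is at most polynomial in $\ell$. For $0<\epsilon\le1$, Taylor's formula gives

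$$\|Z'(0)\|\le2\epsilon^{-1}\sup\|Z\|+\epsilon\sup\|Z''\| .$$

Taking $\epsilon$ to be an arbitrary inverse power of $\ell$ shows that $Z'(0)\simeq0$. Therefore

$$\Omega_{12}\simeq iQP. \tag{S11}$$

The factor $e^{iQ\mathcal S}$ removes exactly this curvature. Two paths representing the same braid are joined by a homotopy of area $O(\ell^2)$. By dilating its intermediate configurations, we can keep the pins $2\ell$ apart. The two values of $\Phi$ differ by at most the integral of the norm of the remaining curvature, which is negligible.

Thus $\Phi$ depends only on the braid and satisfies the braid relations, up to $\simeq$. Adjacent collinear pins form a cluster with $R=2\ell$, so equation (6) follows from Theorem 1.

Write $\Phi_j=\Phi(\sigma_j)$. The rotation of a $p$-gon by $2\pi/p$ is conjugate to $\sigma_1\cdots\sigma_{p-1}$. Theorem 1 therefore gives

$$w\simeq|\operatorname{tr}\Phi_1(\Phi_1-\Phi_2)|\le m\|\Phi_1-\Phi_2\|. \tag{S12}$$

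The braid relation implies $\Phi_1\Phi_2(\Phi_1-\Phi_2)\simeq[\Phi_2,\Phi_1]\Phi_2$. By unitarity, $\|\Phi_1-\Phi_2\|\simeq\|[\Phi_1,\Phi_2]\|$. This proves equation (7) and completes Theorem 2.

## V. ANYONS WITH TWO FUSION CHANNELS

Set $\zeta=-e^{i\pi\kappa_a}$, $q=-e^{i\pi\Delta}\ne-1$ and $T_j=\Phi_j/\zeta$. All the $\sigma_j$ are conjugate, so equation (6) gives $(T_j+1)(T_j-q)\simeq0$ for every $j$. Together with the braid relations, these are the defining relations of the Hecke algebra.

*Proof of (i).* For a partition $\lambda$, divide the strands into consecutive blocks of sizes $\lambda_k$. Let $\beta_\lambda$ be the product, in increasing order, of the generators inside the blocks. We use the following theorem [24]: over $\mathbb Z[q,q^{-1}]$, every element of the Hecke algebra is a linear combination of the elements $T(\beta_\lambda)$ and of commutators.

It follows that, for suitable Laurent polynomials $f_\lambda(\beta;q)$, the difference $T(\beta)-\sum_\lambda f_\lambda(\beta;q)\,T(\beta_\lambda)$ is a finite sum of commutators and multiples of the defining relations. The commutators have zero trace, and the relations are $\simeq0$.

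The braid $\beta_\lambda$ is conjugate to the simultaneous rotation of polygons of sizes $\lambda_k$, so Theorem 1 evaluates its trace. This proves equation (8), with

$$c_\lambda(\beta)=\zeta^{\,e(\beta)-e(\beta_\lambda)}f_\lambda(\beta;q),$$

where $e$ is the exponent sum of a braid.

Limit points as $\ell\to\infty$ exist because the group of $m\times m$ unitaries is compact, and they satisfy the braid relations exactly. Finite-dimensional unitary representations with the same character are unitarily equivalent, which completes (i).

*Proof of (ii).* In the limit, write $T_j=q-(1+q)E_j$, where $E_j$ is the orthogonal projector on channel $a$. Expanding $T_1T_2T_1=T_2T_1T_2$ gives

$$E_1E_2E_1-E_2E_1E_2=\frac{q}{(1+q)^2}(E_1-E_2)=\mathsf d^{-2}(E_1-E_2). \tag{S13}$$

By Jordan's lemma, two orthogonal projectors decompose into common blocks of dimension one or two. In a one-dimensional block the left side vanishes, so $E_1=E_2$. In a two-dimensional block, both projectors have rank one and their overlap $\operatorname{tr}E_1E_2$ lies strictly between 0 and 1. The left side equals this overlap times $E_1-E_2$, so the overlap is $\mathsf d^{-2}$. A choice of phases gives equation (9).

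Finally, $|1+q|=\mathsf d$ and $\operatorname{tr}E_1=\operatorname{tr}E_2$. Equation (S12) becomes

$$w=\mathsf d^2\operatorname{tr}(E_1-E_1E_2)=m_2(\mathsf d^2-1).$$

This completes Theorem 3.

*Quantization.* Wenzl's theorem [20] states that the Hecke algebra on infinitely many strands has a non-commutative representation with self-adjoint projectors $E_j$ only if $q$ is real and non-negative, or $q=e^{\pm2\pi i/h}$ with integer $h\ge4$.

Suppose that $m_2>0$ for arbitrarily large $N_a$, with the same $q$. The norm $\|[E_1,E_2]\|=\mathsf d^{-2}\sqrt{\mathsf d^2-1}$ is then positive and independent of $N_a$. An ultraproduct of these representations is therefore a representation of the kind in Wenzl's theorem. Since $|q|=1$, equation (10) follows, with $h=\infty$ standing for $q=1$.

## VI. LANDAU-LEVEL MIXING

Consider finitely many particles with kinetic energy $(\mathbf p-\mathbf A)^2/2m_0$, a harmonic trap and rotationally invariant interactions. The potentials and interactions do not depend on $B$, and we absorb the charge into $B$. In the symmetric gauge,

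$$B\,\partial_BH=-\frac{\omega_c}{2}\sum_i\mathbf r_i\times(\mathbf p_i-\mathbf A_i).$$

The Hellmann-Feynman theorem then gives, for a non-degenerate level of energy $E$,

$$\frac{\langle L_z\rangle}{\hbar}=\int d^2r\,\frac{r^2}{2l_B^2}\,n(\mathbf r)-\frac{2B}{\hbar\omega_c}\frac{\partial E}{\partial B}. \tag{S14}$$

With pins at $\pm s\eta$, the state is an eigenvector of the rotation by $\pi$. Its eigenvalue is $\pm1$ and is continuous in $s$. It therefore equals $e^{-i\pi\langle L_z\rangle_{s=0}/\hbar}$, because the fused state has a definite angular momentum. Rotating the state at $s=1$ accumulates the phase $\pi\langle L_z\rangle_{s=1}/\hbar$. The Berry phase of the half turn is thus $\pi(\langle L_z\rangle_{s=1}-\langle L_z\rangle_{s=0})/\hbar$, as used in Ref. [11]. Inserting equation (S14) and $\partial_sE=\int n_s\,\partial_sV_s$ proves equation (12).

For the free-fermion example, the orbital of angular momentum $j$ has energy $\hbar\omega_c/2+v_*t^{j+1}$, to first order in the pin strength. Since $B\,\partial_Bt=t(1-t)$, equation (S14) gives

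$$\Big\langle\frac{r^2}{2l_B^2}\Big\rangle_j=j+1+\epsilon_j,\qquad\epsilon_j=2(j+1)\,t^{j+1}(1-t)\,\frac{v_*}{\hbar\omega_c}.$$

A single pin empties the orbital $j=0$. Two coincident pins empty $j=0,1$ and double each $\epsilon_j$. The second moments of the two depletions are therefore $1-\sum_{j\ge1}\epsilon_j$ and $3-2\sum_{j\ge2}\epsilon_j$. Equation (1) yields $1+2\epsilon_1$, which is equation (11).

By contrast, every occupied orbital keeps its angular momentum. Hence $J_1=0$ and $J_2=1$, and equation (3) gives the fermionic value $\kappa_2=1$.
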